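\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\title{A short proof of the Hodge-theoretic\\ description of the c-map}
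\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Mantegazza and Saha that presents the deformed supergravity c-map as a natural construction on a variation of Hodge structure.
The Gau\ss--Manin connection is never computed: we only need to know how it acts on the Hodge line bundle.
The twist that defines the c-map is then evaluated by one substitution.
The quaternionic K\"ahler property, which the original argument imports from the HK/QK correspondence, is checked directly from three structure equations.
One argument covers all dimensions and all non-negative integer deformation parameters.
\end{abstract}

\section{Introduction}

\subsection{Background}

The supergravity c-map turns a projective special K\"ahler manifold of complex dimension $n$ into a quaternionic K\"ahler manifold of real dimension $4n+4$ and negative scalar curvature.
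It was discovered in string theory \cite{CFG,FS}, as was its one-loop deformation \cite{RSV}, and it is one of the main sources of complete inhomogeneous quaternionic K\"ahler metrics \cite{CDS}.

For the undeformed metric, the quaternionic K\"ahler property was established in \cite{FS} and again in \cite{Hit09}.
For the deformed metric, the mathematical proofs pass through an auxiliary pseudo-hyperk\"ahler manifold, the \emph{rigid} c-map, to which one applies the HK/QK correspondence of Haydys \cite{Haydys}.
This was done with hyperk\"ahler cones in \cite{ACDM}, and with Swann's twist construction \cite{Swann10} by Macia and Swann \cite{MaciaSwann}.
The most concise proof of the correspondence that we know is due to Dyckmanns and Vaughan \cite{DV}.
The local deformed metrics were glued to a global one in \cite{CDS}.

Mantegazza and Saha \cite{MaSa} expressed the result of this process in terms of the variation of Hodge structure attached to a projective special K\"ahler manifold \cite{Cortes,Freed}, and so showed that the c-map is a functor.
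They first determine the whole Gau\ss--Manin connection, which involves the cubic form and a comparison of two Levi-Civita connections.
They then prove a general lemma on twists and apply it to the construction of \cite{MaciaSwann}, on which they rely for the quaternionic K\"ahler property.

\subsection{Main results}

We reprove their main theorem \cite[Theorem 5.4]{MaSa}, together with the quaternionic K\"ahler property.
As in \cite{MaSa}, the c-map is defined as a twist.
We take only that definition from the earlier work, and none of the theorems about it.

\begin{theo*}
Let $\wt M\to M$ be a projective special K\"ahler manifold with variation of Hodge structure $E$ and circle bundle $S$.
For an integer $k>0$ put $S_k=S/\Z_k$, and put $S_0=M\times\U(1)$.
For every $k\ge0$, the image of $M$ under the c-map with parameter $k$ is
\[
N_{2k}=(E\times\R_{>2k})\times_M S_k
\]
with the metric \eqref{eq:metric}.
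This metric is quaternionic K\"ahler, and the construction is functorial.
\end{theo*}

The precise statements are Theorem \ref{th:main} and Corollary \ref{cor:functor}.

The proof rests on one observation.
The Griffiths hermitian form $h$ of $E$ is in general not parallel, but it obeys the Leibniz rule whenever one of its arguments lies in the Hodge line bundle.
This is a form of the familiar fact that the cubic form vanishes on the Euler field.
It yields the structure equations of Lemma \ref{lem:structure} at once, and these reduce the quaternionic K\"ahler property to two short identities on $N_{2k}$ itself.
We need no prepotential, no cubic form and no Levi-Civita connection on $M$.
Nor do we need to know that the rigid c-map is hyperk\"ahler or has a rotating symmetry.

Several ingredients are borrowed.
The identification of $T\wt M$ with the pullback of $E$, and the circle bundle used for the twist, are those of \cite{MaSa}.
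The strategy of exhibiting the three fundamental $2$-forms as the curvature of a connection is that of \cite{DV}.
The connection we use is known: see \cite{FS} for $k=0$, and \cite{APSV,DV} in general.
Our coframe is a deformation of the vielbein of \cite{FS}.
Finally, Lemma \ref{lem:criterion} is Hitchin's lemma \cite[Lemma 6.8]{Hit87} in the presence of a connection.
Its conclusion is known too: in \cite{DV} it is reached through the representation-theoretic criteria of \cite{Swann91}, with separate arguments in dimensions $4$ and $8$.
We give an elementary proof that does not distinguish dimensions.

\subsection{Outline}

In \S\ref{sec:prelim} we fix conventions and prove the criterion for a metric to be quaternionic K\"ahler.
In \S\ref{sec:SK} we construct $E$ and derive the structure equations.
The twist and the bundles $S_k$ are defined in \S\ref{sec:twist}, and the theorem is proved in \S\ref{sec:c-map}.

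\section{Preliminaries, notation, and conventions}\label{sec:prelim}

\subsection{Bundles and forms}

Hermitian forms are antilinear in the first argument.
On a pseudo-K\"ahler manifold we put $\omega=g(I\cdot,\cdot)$ and $h=g+\I\omega$.
Pullbacks along bundle projections are usually left implicit.
For $\C^m$-valued $1$-forms $a,b$ we write
\[
\ol a\wedge b=\sum_j\ol a_j\wedge b_j,
\qquad
|a|^2=\sum_j\big((\Re a_j)^2+(\Im a_j)^2\big).
\]

Let $E$ be a vector bundle with a real-bilinear form $Q$.
For $E$-valued $1$-forms $x,y$ we set
\[
Q(x\wedge y)(X,Y)=Q(x(X),y(Y))-Q(x(Y),y(X)).
\]
If $\nabla$ is a flat connection preserving $Q$, then all sections $v,w$ satisfy
\begin{equation}\label{eq:flat}
\dif\big(Q(v,\nabla w)\big)=Q(\nabla v\wedge\nabla w).
\end{equation}
We denote by $\Phi$ the tautological section of the pullback of $E$ to its own total space.
The $E$-valued $1$-form $\nabla\Phi$ is the vertical projection defined by $\nabla$.

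\subsection{Quaternionic K\"ahler manifolds}

A \emph{quaternionic triple} on a Riemannian manifold $(N,g)$ of dimension $4m$ consists of orthogonal almost complex structures $J_1,J_2$ and $J_3=J_1J_2=-J_2J_1$.
We put $\omega_\alpha=g(J_\alpha\cdot,\cdot)$, and $(\alpha,\beta,\gamma)$ always denotes a cyclic permutation of $(1,2,3)$.
For example, a coframe $(a,b)$ with values in $\C^m\oplus\C^m$ defines the metric $|a|^2+|b|^2$ and the triple with $J_1(a,b)=(\I a,-\I b)$ and $J_2(a,b)=(-b,a)$.
In this case
\begin{equation}\label{eq:forms}
2\omega_1=-\I(\ol a\wedge a-\ol b\wedge b),
\qquad
\omega_2-\I\omega_3=\ol a\wedge b.
\end{equation}

With $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$, the curvature tensor of quaternionic projective space is
\[
R_0(X,Y)=\frac14\Big(X\wedge Y+\sum_\alpha J_\alpha X\wedge J_\alpha Y\Big)-\frac12\sum_\alpha\omega_\alpha(X,Y)J_\alpha.
\]
The term in brackets commutes with the triple.

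\begin{defi}\label{def:QK}
The manifold $(N,g)$ is \emph{quaternionic K\"ahler} if $\mathrm{End}(TN)$ has a parallel subbundle locally spanned by quaternionic triples, and there is a constant $\nu$ such that the values of $R^g-\nu R_0$ commute with this subbundle.
\end{defi}

The second condition is automatic for $m\ge2$, and for $m=1$ it means that $g$ is Einstein and half conformally flat.
In either case $g$ is Einstein with scalar curvature $4m(m+2)\nu$; see \cite[Chapter 14]{Besse}.

\begin{lemma}\label{lem:criterion}
Suppose that a quaternionic triple and three real $1$-forms $A_\alpha$ satisfy
\begin{equation}\label{eq:criterion}
\dif A_\alpha+A_\beta\wedge A_\gamma=2\omega_\alpha.
\end{equation}
Then the span of the triple is parallel, and $g$ is quaternionic K\"ahler with $\nu=-2$.
\end{lemma}

\begin{proof}
Let $D=\nabla^g-\frac12\sum_\alpha A_\alpha\otimes J_\alpha$ and $t_\alpha(X,Y,Z)=g((D_XJ_\alpha)Y,Z)$, so that
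\[
t_\alpha=\nabla^g\omega_\alpha+A_\beta\otimes\omega_\gamma-A_\gamma\otimes\omega_\beta.
\]
This tensor is skew in its last two arguments.
Its cyclic sum is $\dif\omega_\alpha+A_\beta\wedge\omega_\gamma-A_\gamma\wedge\omega_\beta$, which vanishes by the exterior derivative of \eqref{eq:criterion}.
We claim that $t_\alpha=0$.
By symmetry we may take $\alpha=1$.

Decompose complex vectors into types with respect to $J_1$.
Both $J_2$ and $D_XJ_1$ anticommute with $J_1$, so they exchange the types.
Hence $t_1(X,Y,Z)=0$ if $Y$ and $Z$ have opposite types.
By the cyclic identity, $t_1$ then vanishes unless all three arguments have the same type.
As $t_1$ is real, it remains to treat arguments $X,Y,W$ of type $(0,1)$.

Put $t=t_2+\I t_3$.
Differentiating $J_2+\I J_3=J_2(1-\I J_1)$ gives
\[
t(\,\cdot\,,Y,\,\cdot\,)=\I\,t_1(\,\cdot\,,Y,J_2\,\cdot\,)\qquad\text{for every $Y$ of type $(0,1)$},
\]
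since $1-\I J_1$ annihilates such $Y$.
Write $W=J_2Z$.
The cyclic identity $t(X,Y,Z)-t(Y,X,Z)+t(Z,X,Y)=0$ becomes
\[
t_1(X,Y,W)-t_1(Y,X,W)+t_1(Z,X,J_2Y)=0,
\]
and the last term is zero because $X$ and $J_2Y$ have opposite types.
So on vectors of type $(0,1)$ the tensor $t_1$ is symmetric in its first two arguments and skew in its last two.
It therefore vanishes.

Thus $DJ_\alpha=0$, and $\nabla^g$ preserves the span of the triple.
Moreover
\[
R^g=R^D+\frac12\sum_\alpha(\dif A_\alpha+A_\beta\wedge A_\gamma)\otimes J_\alpha=R^D+\sum_\alpha\omega_\alpha\otimes J_\alpha.
\]
The values of $R^D$ commute with the triple, hence so do those of $R^g+2R_0$.
\end{proof}

\section{Special K\"ahler geometry}\label{sec:SK}

This section constructs the flat bundle $E$ (Lemma \ref{lem:descent}) and extracts the three formulas about it that we need (Lemma \ref{lem:structure}).

\subsection{Basic definitions}

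\begin{defi}\label{def:PSK}
A \emph{projective special K\"ahler} (PSK) manifold is a K\"ahler manifold $M$ with a principal $\C^\times$-bundle $\pi\colon\wt M\to M$, a pseudo-K\"ahler structure $(\wt g,I,\wt\omega)$ on $\wt M$, and a flat connection $\wt\nabla$ on $T\wt M$ preserving $\wt\omega$, such that:
\begin{enumerate}
\item the fundamental vector fields of $1,\I\in\C$ are $\xi$ and $I\xi$, where
\[
\wt\nabla\xi=\nabla^{\wt g}\xi=\id,\qquad\wt\nabla(I\xi)=I;
\]
\item $\wt g$ is negative definite on $\langle\xi,I\xi\rangle$ and positive definite on its orthogonal complement;
\item $M$ is the K\"ahler quotient $S/\U(1)$, where $S=\{r=1\}$ and $r=\sqrt{-\wt g(\xi,\xi)}$.
\end{enumerate}
An \emph{isomorphism} of PSK manifolds is a diffeomorphism of the spaces $\wt M$ that preserves $\wt g$, $I$, $\wt\nabla$ and $\xi$, together with the map it induces on the bases.
\end{defi}

Since $\nabla^{\wt g}\xi=\id$, the principal action $R_\lambda$ is holomorphic and multiplies $\wt h=\wt g+\I\wt\omega$ by $|\lambda|^2$.
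In particular $\wt M=S\times\R_{>0}$, and
\[
\chi=\frac{\wt h(\xi,\cdot)}{\wt h(\xi,\xi)}=\frac{\dif r}{r}+\I\wt\varphi
\]
is a principal connection, whose imaginary part $\wt\varphi$ is a connection on $S\to M$.
The third condition says that $\pi$ is holomorphic and
\begin{equation}\label{eq:cone}
\wt h=r^2(\pi^*h_M-\ol\chi\otimes\chi).
\end{equation}

\subsection{Variations of Hodge structure}

Let $L=\wt M\times_{\C^\times}\C$.
We view $\wt M$ as the set of non-zero vectors of $L$, and give $L$ the hermitian form $h_L$ whose norm function is $r$.
Define
\[
E=L\oplus(L\otimes_\C TM),\qquad h=-h_L+h_L\otimes h_M,\qquad Q=\Im h.
\]
We regard $E$ as a real vector bundle with a complex structure, written as multiplication by $\I$.
By \eqref{eq:cone}, the map
\begin{equation}\label{eq:Psi}
\Psi(X)=\chi(X)\,p+p\otimes\pi_*X,\qquad X\in T_p\wt M,
\end{equation}
is a complex-linear isometry from $(T\wt M,\wt h)$ to $(\pi^*E,h)$.
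It sends $\xi_p$ to $p\in L$, and we write $\xi$ for this section of $\pi^*E$ as well.

\begin{lemma}\label{lem:descent}
Under $\Psi$, the connection $\wt\nabla$ is the pullback of a unique connection $\nabla$ on $E$.
This connection is flat, preserves $Q$, and satisfies
\begin{equation}\label{eq:nabla-xi}
\nabla\xi=\Psi,\qquad\nabla(\I\xi)=\I\Psi.
\end{equation}
\end{lemma}

\begin{proof}
Since $\wt\nabla\xi=\id$, the torsion of $\wt\nabla$ is $R^{\wt\nabla}(\cdot,\cdot)\xi=0$.
Next, $\Psi\circ(R_\lambda)_*=\lambda\Psi$.
Hence a vector field $X$ corresponds to the pullback of a section of $E$ if and only if $R_\lambda^*X=\lambda^{-1}X$ for all $\lambda$, that is, if and only if
\[
\wt\nabla_\xi X=[\xi,X]+X=0,\qquad\wt\nabla_{I\xi}X=[I\xi,X]+IX=0.
\]
So the sections of $E$ are the vector fields that are parallel along the fibres of $\pi$.
If $X$ is such a field and $Y$ is $\C^\times$-invariant, then $\wt\nabla_YX$ is again such a field, by flatness.
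Therefore $\wt\nabla$ descends to $E$.
The stated properties of $\nabla$ are those of $\wt\nabla$ in Definition \ref{def:PSK}.
\end{proof}

\begin{rmk}
The triple $(E,Q,\nabla)$ is the variation of polarised Hodge structure of \cite{MaSa}, with $E^{3,0}=L$ and $E^{2,1}=L\otimes T^{1,0}M$, and $h$ is its Griffiths form.
We shall not use Griffiths transversality, but it is easily checked.
By \eqref{eq:nabla-xi}, a local generator $\Omega$ of $E^{3,0}$ satisfies $\nabla_Y\Omega\equiv\Omega\otimes Y^{1,0}$ modulo $\Omega$.
Conjugation and duality with respect to $Q$ then settle every component of $\nabla$ that starts or ends in $E^{3,0}$ or $E^{0,3}$.
For $X$ of type $(0,1)$, flatness gives $\nabla_X\nabla_Y\Omega=\nabla_Y\nabla_X\Omega+\nabla_{[X,Y]}\Omega\in E^{3,0}\oplus E^{2,1}$.
So the component from $E^{2,1}$ to $E^{1,2}$ has type $(1,0)$.
\end{rmk}

\subsection{Formulas and properties}\label{ssec:formulas}

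Choose a local section $s$ of $S\subset L$ and a local unitary coframe $e\colon TM\to\C^n$.
They trivialise $E$ by $z_0s+s\otimes X\mapsto(z_0,e(X))\in\C\oplus\C^n$, and $h$ becomes $-|z_0|^2+|z|^2$.
Put $\mu=s^*\wt\varphi$.
Pulling \eqref{eq:nabla-xi} back along $s$ gives
\begin{equation}\label{eq:nabla-s}
\nabla s=(\I\mu,e),\qquad\nabla(\I s)=\I\nabla s.
\end{equation}
On the total space of $E$, write $\nabla\Phi=(u_0,u)$ in the same trivialisation.

\begin{lemma}\label{lem:structure}
These forms satisfy the structure equations
\begin{align*}
\dif\mu&=\I\,\ol e\wedge e,\\
\dif u_0&=-\I\mu\wedge u_0-\ol e\wedge u,\\
\dif\big(Q(\Phi,\nabla\Phi)\big)&=-\I(\ol u\wedge u-\ol u_0\wedge u_0).
\end{align*}
\end{lemma}

\begin{proof}
We have $h(s,\cdot)=-Q(\I s,\cdot)+\I Q(s,\cdot)$.
So \eqref{eq:flat} and $\nabla(\I s)=\I\nabla s$ give
\[
\dif\big(h(s,\nabla v)\big)=h(\nabla s\wedge\nabla v)
\]
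for every section $v$ of $E$ or of a pullback of $E$.
Since $h(s,\nabla s)=-\I\mu$ and $h(s,\nabla\Phi)=-u_0$, the choices $v=s$ and $v=\Phi$ give the first two equations.
The third is \eqref{eq:flat} with $v=w=\Phi$.
\end{proof}

\section{The twist construction}\label{sec:twist}

We recall the definition of the twist \cite{Swann10} and describe the bundles $S_k$ in a way that does not single out $k=0$.

Let $Z$ be a vector field and $f$ a nowhere vanishing function on a manifold $W$.
Let $P=W\times\U(1)$ carry a principal connection $\eta$, and let $\tau$ be the angle on $\U(1)$.
The lift of $Z$ on which $\eta$ takes the value $f$ is
\[
Z_P=Z+(f-\eta(Z))\,\partial_\tau.
\]
Suppose that it generates a free circle action.
The \emph{twist} of $W$ with respect to the data $(Z,\dif\eta,f)$ is then $W'=P/\langle Z_P\rangle$.
Since $f\ne0$, the distribution $\ker\eta$ projects isomorphically to the tangent spaces of both $W$ and $W'$.
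A metric on $W'$ is the \emph{twist} of a metric on $W$ if their pullbacks to $P$ agree on $\ker\eta$.

For an integer $k\ge0$, let $S_k$ be the quotient of $S\times\U(1)$ by the free circle action
\begin{equation}\label{eq:action}
(p,z)\longmapsto(p\exp(-\I t),\,z\exp(-\I kt)).
\end{equation}
The second factor makes $S_k$ a principal $\U(1)$-bundle over $M$.
The form $\dif\tau-k\wt\varphi$ is invariant under \eqref{eq:action} and vanishes on its orbits, so it descends to a connection $\varphi_k$ on $S_k$, with curvature $-k\,\dif\wt\varphi$.
For $k>0$, every orbit meets $S\times\{1\}$ in one $\Z_k$-orbit, so $S_k=S/\Z_k$, and $\varphi_k$ pulls back to $-k\wt\varphi$ on $S$.
For $k=0$ we get $S_0=M\times\U(1)$ and $\varphi_0=\dif\tau$.
These are the bundles and connections of \cite[Theorem 5.4]{MaSa}.

\section{The geometry of the c-map}\label{sec:c-map}

We now define the c-map, prove the main theorem (Theorem \ref{th:main}), and deduce functoriality.
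Fix an integer $k\ge0$ and put
\[
\rho=r^2-2k,\qquad\sigma=r^2+2k,\qquad\wt M_{>2k}=\{\rho>0\}\subset\wt M.
\]
The coordinate on $\R_{>2k}$ is $r^2$.

\subsection{Rigid c-map}

Let $W=T\wt M_{>2k}$, identified through $\Psi$ with the pullback of $E$.
The pair $(\nabla\xi,\nabla\Phi)$ is the splitting of $TW$ defined by $\wt\nabla$, and identifies $TW$ with $E\oplus E$.
The \emph{rigid c-map} equips $W$ with the metric $\Re h\oplus\Re h$ and with
\[
I_1(x,y)=(\I x,-\I y),\qquad I_2(x,y)=(-y,x),\qquad I_3=I_1I_2.
\]
Let $Z=(-\I\xi,0)$ be the horizontal lift of $-I\xi$.
Its quaternionic span $\Hq Z$ is $L\oplus L$.
By \eqref{eq:Psi}, the components of the metric along $\Hq Z$ and its orthogonal complement are
\begin{equation}\label{eq:split}
\begin{split}
g_{\Hq Z}&=-\dif r^2-r^2\wt\varphi^2-\Re h_L(\nabla\Phi,\nabla\Phi),\\
g_\perp&=r^2g_M+\Re(h_L\otimes h_M)(\nabla\Phi,\nabla\Phi).
\end{split}
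\end{equation}
Here $\dif r^2$ means $(\dif r)^2$.

\subsection{Supergravity c-map}

The following is the definition used in \cite[\S5.2]{MaSa}, which is due to \cite{MaciaSwann}.

\begin{defi}\label{def:c-map}
The \emph{supergravity c-map with parameter $k$} assigns to $M$ the twist of $W$ and, up to a constant factor, the twist of the metric
\[
g_{\mathrm H}=\frac1\rho\,g_\perp-\frac{\sigma}{\rho^2}\,g_{\Hq Z}.
\]
The twist is taken with respect to $Z$, the function $f=-\sigma/2$, and the connection
\[
\eta=\dif\tau-\tfrac12Q(\xi,\nabla\xi)-\tfrac12Q(\Phi,\nabla\Phi)
\]
on $P=W\times\U(1)$, whose curvature is $(-\wt\omega)\oplus(-\wt\omega)$ by \eqref{eq:flat}.
\end{defi}

\begin{theo}\label{th:main}
Let $\wt M\to M$ be a PSK manifold with $\dim_\C M=n\ge0$, and let $k\ge0$ be an integer.
On $N_{2k}=(E\times\R_{>2k})\times_MS_k$, define $\theta=\varphi_k-\frac12Q(\Phi,\nabla\Phi)$ and
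\begin{equation}\label{eq:metric}
\begin{split}
g_{2k}&=\frac{r^2}{r^2-2k}\,g_M+\frac{1}{r^2-2k}\Re(h_L\otimes h_M)(\nabla\Phi,\nabla\Phi)\\
&\quad+\frac{r^2+2k}{(r^2-2k)^2}\Big(\dif r^2+\Re h_L(\nabla\Phi,\nabla\Phi)\Big)
+\frac{4r^2}{(r^2+2k)(r^2-2k)^2}\,\theta^2.
\end{split}
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The twist of $(W,g_{\mathrm H})$ is $(N_{2k},g_{2k})$. Thus the supergravity c-map with parameter $k$ yields $N_{2k}$ with a constant multiple of $g_{2k}$.
\item The metric $g_{2k}$ is positive definite and quaternionic K\"ahler, with scalar curvature $-8(n+1)(n+3)$.
\end{enumerate}
\end{theo}

For $k>0$, the manifold $N_{2k}$ is the pullback of $E$ to $\wt M_{>2k}/\Z_k$.

\begin{proof}
(i) Since $\wt M_{>2k}=S\times\R_{>2k}$, we have
\[
P=(E\times\R_{>2k})\times_M(S\times\U(1)).
\]
The connection on $\pi^*E$ is pulled back from $M$, so $Z$ rotates the factor $S$ and fixes the others.
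We have $Q(\xi,\nabla\xi)=\wt\omega(\xi,\cdot)=-r^2\wt\varphi$ and $\wt\varphi(Z)=-1$.
Hence $\eta(Z)=-r^2/2$ and $Z_P=Z-k\partial_\tau$.
This is the generator of \eqref{eq:action}, so $P/\langle Z_P\rangle=N_{2k}$.

The pullback of $\varphi_k$ to $P$ is $\dif\tau-k\wt\varphi$, so
\[
\eta=\theta+\tfrac12\sigma\wt\varphi.
\]
On $\ker\eta$ we may therefore substitute $\wt\varphi=-2\theta/\sigma$ in \eqref{eq:split}.
This turns $g_{\mathrm H}$ into \eqref{eq:metric}.

\medskip
(ii) Choose $s$ and $e$ as in \S\ref{ssec:formulas}.
The real forms $\dif r,\theta$ and the complex forms $e,u_0,u$ make up a local coframe of $N_{2k}$.
Since $\dif\varphi_k=-k\,\dif\mu$, Lemma \ref{lem:structure} gives
\begin{equation}\label{eq:dtheta}
\dif\theta=-\I k\,\ol e\wedge e+\tfrac{\I}{2}(\ol u\wedge u-\ol u_0\wedge u_0).
\end{equation}
Define two $1$-forms with values in $\C\oplus\C^n$ by
\[
a=\bigg(\frac{\sqrt\sigma}{\rho}\Big(\dif r-\frac{2\I r}{\sigma}\,\theta\Big),\ \frac{r}{\sqrt\rho}\,e\bigg),
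\qquad
b=\bigg(\frac{\sqrt\sigma}{\rho}\,u_0,\ \frac{1}{\sqrt\rho}\,u\bigg).
\]
Then $(a,b)$ is a coframe and $g_{2k}=|a|^2+|b|^2$, so $g_{2k}$ is positive definite.
By \eqref{eq:forms}, the associated quaternionic triple has
\begin{align*}
2\omega_1&=-\frac{4r}{\rho^2}\,\dif r\wedge\theta-\frac{\I r^2}{\rho}\,\ol e\wedge e+\frac{\I\sigma}{\rho^2}\,\ol u_0\wedge u_0+\frac{\I}{\rho}\,\ol u\wedge u,\\
\omega_2-\I\omega_3&=\frac{1}{\rho^2}(\sigma\,\dif r+2\I r\theta)\wedge u_0+\frac r\rho\,\ol e\wedge u.
\end{align*}
A unitary change of $e$ leaves these forms unchanged.
Replacing $s$ by $\lambda s$, where $|\lambda|=1$, fixes $a$ and multiplies $b$ by $\ol\lambda$.
So the span of the triple is globally defined.

Now define real $1$-forms $A_\alpha$ by
\[
A_1=\frac{2\theta}{\rho}-\mu,\qquad B=A_2-\I A_3=-\frac{2r}{\rho}\,u_0.
\]
The three equations \eqref{eq:criterion} are equivalent to
\[
\dif A_1+\tfrac\I2\,\ol B\wedge B=2\omega_1,\qquad\dif B-\I A_1\wedge B=2(\omega_2-\I\omega_3).
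\]
We check them using Lemma \ref{lem:structure}, equation \eqref{eq:dtheta}, and the identities $\rho+2k=r^2$ and $2r^2-\rho=\sigma$:
\begin{align*}
\dif A_1+\tfrac\I2\,\ol B\wedge B
&=-\frac{4r}{\rho^2}\,\dif r\wedge\theta-\I\Big(\frac{2k}{\rho}+1\Big)\ol e\wedge e\\
&\qquad+\I\Big(\frac{2r^2}{\rho^2}-\frac1\rho\Big)\ol u_0\wedge u_0+\frac\I\rho\,\ol u\wedge u
=2\omega_1,\\
\dif B-\I A_1\wedge B
&=\frac{2\sigma}{\rho^2}\,\dif r\wedge u_0+\frac{2r}{\rho}\big(\I\mu\wedge u_0+\ol e\wedge u\big)\\
&\qquad+\frac{2\I r}{\rho}\Big(\frac{2\theta}{\rho}-\mu\Big)\wedge u_0
=2(\omega_2-\I\omega_3).
\end{align*}
Lemma \ref{lem:criterion}, with $m=n+1$, completes the proof.
\end{proof}

\begin{rmk}
The coframe in (ii) is dictated by the twist.
Let $\Lambda$ act as $\sqrt\sigma/\rho$ on $L$ and as $1/\sqrt\rho$ on $L\otimes TM$.
At the points of $P$ where $\xi=rs$, the substitution in (i) gives $(a,b)=(\Lambda\nabla\xi,\Lambda\nabla\Phi)$ on $\ker\eta$.
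So the quaternionic structure constructed in (ii) is the one that the twist induces from $I_1,I_2,I_3$.
\end{rmk}

\subsection{Functoriality}

\begin{cor}\label{cor:functor}
For every integer $k\ge0$, an isomorphism of PSK manifolds lifts canonically to an isometry $(N_{2k},g_{2k})\to(N'_{2k},g'_{2k})$.
These lifts respect identities and composition.
\end{cor}

\begin{proof}
An isomorphism $(\wt\psi,\psi)$ is $\C^\times$-equivariant and preserves $r$ and $\chi$.
It therefore extends to a unitary map $\psi^L\colon L\to L'$.
The map $\psi^E=\psi^L\oplus(\psi^L\otimes\psi_*)$ corresponds to $\wt\psi_*$ under \eqref{eq:Psi}, so it preserves $\nabla$.
Hence
\[
(v,r^2,[p,z])\longmapsto(\psi^E(v),r^2,[\wt\psi(p),z])
\]
preserves every term of \eqref{eq:metric}.
This formula is visibly compatible with identities and composition.
\end{proof}

\end{document}
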